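\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\title{Super Lax Pairs on Arbitrary Graphs and the Spectra of the Resulting $1/r^2$ Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find every two body exchange Hamiltonian, with arbitrary complex couplings on a connected graph, that has a super Lax operator of the Shastry--Sutherland type. The operator may conserve the energy or shift it. There are three families, and we compute their complete spectra for any number of spin components. Chains on the zeros of a multisoliton tau function are isospectral to decoupled Haldane--Shastry chains of distinct lengths. Chains on the zeros of a Hermite Wronskian have a Macdonald polynomial as partition function. Chains on the zeros of an Adler--Moser polynomial are nilpotent, and we give their Jordan form. The only Hermitian members are the Haldane--Shastry chain, the Polychronakos--Frahm chain, and one family on three sites.
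\end{abstract}

$\bullet${\bf Introduction:} Shastry and Sutherland \cite{ss} explained the conservation laws of the $SU(n)-1/r^2$ chain \cite{hs} by attaching a fermion to each site, which turns the quantum Lax equation into a single commutator. They took equally spaced sites with couplings depending on the distance, and in that class found only the $1/\sin^2$ law. Here we drop all assumptions on the geometry, determine every chain to which their structure applies, and solve these chains.

It is well known that an equilibrium of a Calogero--Moser system yields a spin chain with a Lax pair and conserved charges \cite{pf,bghp,is,chalykh}. The many body spectra known to us belong to real equilibria, namely regular polygons and zeros of classical polynomials \cite{pf,fi,motif}. The complex equilibria were classified in the theory of monodromy free Schr\"odinger operators \cite{amm,cfv,obl}. The closest earlier result is due to Felder and Veselov \cite{fv}, who found the eigenvalues of the $N\times N$ Moser matrix at the complex equilibria in a harmonic well. That matrix is the one magnon sector of our second family. To our knowledge the classification, the many body spectra and Jordan structure at the complex equilibria, and the list of Hermitian cases are new.

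We first reduce the super Lax relation to scalar equations and solve them on any graph. We then pass to labelled particles and treat the three families in turn. The Hermitian chains are identified last.

\medskip
$\bullet${\bf General Algebraic Structure:} Take $N\ge3$ spins with $n\ge2$ components, and let
\begin{equation}
H=\sum_{i<j}v_{ij}(1-P_{ij}),\qquad v_{ij}=v_{ji}\in\mathbb C ,
\end{equation}
where $P_{ij}$ exchanges two spins. The bonds $v_{ij}\neq0$ form a graph $G$, which we assume connected. As in \cite{ss} we add fermions $c_i$ and put $\Xi_{ij}=1-(c_i^\dagger-c_j^\dagger)(c_i-c_j)$. The operators $\Pi_{ij}=P_{ij}\Xi_{ij}$ represent the permutation group $S_N$. With $e_i=c_i^\dagger c_i$, the Super-Hamiltonian and the Super Lax operator are
\begin{equation}
{\cal H}=\sum_{i<j}v_{ij}(1-\Pi_{ij}),\qquad
{\cal L}=\sum_i p_ie_i+\sum_{i\ne j}l_{ij}P_{ij}c_i^\dagger c_j ,
\end{equation}
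with arbitrary complex $p_i$ and $l_{ij}$. We ask for all solutions of
\begin{equation}
[{\cal H},{\cal L}]=\omega{\cal L}. \label{fund}
\end{equation}
The case of \cite{ss} is $\omega=p_i=0$. The mode $\mu=\sum c_i$ commutes with $\cal H$ for any couplings. By the projection argument of \cite{ss}, a product $f$ of solutions whose frequencies add to zero therefore gives a constant of motion $\langle0|\mu f\mu^\dagger|0\rangle$ of $H$. We call $\cal L$ trivial if $p_i$ and $l_{ij}$ are both constant. Such an operator commutes with every $\Pi_{ij}$.

Put $d_i=p_i+\sum_jl_{ij}\Pi_{ij}$. Here and below, indices in the same term are distinct. Using only that $\Pi_{ij}$ permutes the $e_k$, we find that the coefficient of $e_i$ in $[{\cal H},\sum e_id_i]$ is
$$\sum_jv_{ij}(d_i\Pi_{ij}-\Pi_{ij}d_j)+\sum_{j<k}v_{jk}[d_i,\Pi_{jk}].$$
The group relations bring this to the form
\begin{equation}
\sum_jv_{ij}(l_{ij}-l_{ji})+\sum_jv_{ij}(p_i-p_j)\Pi_{ij}
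+\sum_{j,k}\big[v_{jk}(l_{ij}-l_{ik})-v_{ij}(l_{jk}-l_{ik})\big]\Pi_{ij}\Pi_{jk}. \label{master}
\end{equation}
Since $c_i^\dagger c_j=e_i\Xi_{ij}+e_ie_j$, we have ${\cal L}=\sum e_id_i$ in the one fermion sector. There the $(i,k)$ matrix element of Eq(\ref{fund}), multiplied on the right by $P_{ik}$, is a linear relation among $1$ and the $P_{jk}$. These operators are independent for every $n\ge2$, as their action on one flipped spin shows. Together with the diagonal elements this gives
\begin{align}
v_{jk}(l_{ij}-l_{ik})&=v_{ij}(l_{jk}-l_{ik}), \label{e1}\\
v_{ij}(p_i-p_j)&=\omega\, l_{ij}, \label{e2}\\
\textstyle\sum_jv_{ij}(l_{ij}-l_{ji})&=\omega\, p_i. \label{e3}
\end{align}

Exchanging $i$ and $k$ shows that the transpose of $l$ also solves Eq(\ref{e1}). Hence so do its symmetric part $l^+$ and its antisymmetric part $a$. For $l^+$ the equation says that $v_{jk}(l^+_{ij}-l^+_{ik})$ changes sign under a cyclic shift of $i,j,k$, so it vanishes. Thus $l^+_{ij}$ is unchanged when one index moves along a bond, and $l^+$ is constant because $G$ is connected. If $\omega\ne0$ this constant is zero by Eq(\ref{e2}). If $a=0$, Eq(\ref{e2}) also makes $p$ constant. A nontrivial solution therefore has $a\ne0$, and Eq(\ref{e1}) says that
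\begin{equation}
T_{ijk}=v_{jk}(a_{ij}-a_{ik})\quad\hbox{is totally antisymmetric.} \label{T}
\end{equation}
The terms $e_ie_j$ cancel for antisymmetric $l$, and the constant $l^+$ contributes a trivial operator. So Eqs(\ref{e1})--(\ref{e3}) are also sufficient for Eq(\ref{fund}) in the whole Fock space.

\medskip
$\bullet${\bf Solution of the Lax Conditions:} Write $z_{ij}=z_i-z_j$ and $x_{ij}=x_i-x_j$. {\it Up to rescaling $\cal H$ and $\cal L$, and adding a trivial operator when $\omega=0$, the nontrivial solutions of Eq(\ref{fund}) are exactly the following, with distinct nonzero $z_i$ or distinct $x_i$:}
\begin{gather}
v_{ij}=-\frac{z_iz_j}{z_{ij}^2},\quad l_{ij}=\frac{z_j}{z_{ji}},\quad p_i=\omega=0,\quad
\sum_j\frac{z_iz_j(z_i+z_j)}{z_{ij}^3}=0; \label{trig}\\
v_{ij}=\frac1{x_{ij}^2},\quad l_{ij}=\frac1{x_{ij}},\quad p_i=\omega x_i,\quad
\sum_j\frac2{x_{ij}^3}=\omega^2x_i,\quad \omega=\pm1\hbox{ or }0. \label{rat}
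\end{gather}
These do solve Eqs(\ref{e1})--(\ref{e3}), since $T_{ijk}$ is proportional to $z_iz_jz_k/(z_{ij}z_{ik}z_{jk})$ or to $1/(x_{ij}x_{ik}x_{jk})$. We prove the converse in three steps.

First, $a$ cannot vanish on a connected set of three sites. Otherwise enlarge that set to a maximal connected set $S$ on which $a$ vanishes, and take $m\notin S$ with a neighbour in $S$. For $j,k\in S$, Eq(\ref{T}) reads
$$v_{jk}(a_{mj}-a_{mk})=v_{mk}a_{mj}=-v_{mj}a_{mk}.$$
If $a_{mj}=0$ for some neighbour $j$ of $m$, then all $a_{mk}$ vanish, against maximality. So $a_{mj}\ne0$ for the neighbours $j\in S$, while $a_{mk}=0$ for the other $k\in S$. The first equality forbids a bond between these two kinds of site, so all of $S$ is adjacent to $m$. The nonzero numbers $a_{mj}/v_{mj}$ are then pairwise opposite, which is impossible for three of them.

On a triangle of $G$, $T_{ijk}=0$ would give $a_{ij}=a_{ik}=a_{jk}=a_{ji}$, so that $a$ vanishes there. Hence $T\ne0$ on every triangle. On an open path $i,j,k$, meaning $v_{ij}v_{jk}\ne0=v_{ik}$, we have $T_{ijk}=0$ and therefore
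\begin{equation}
a_{ij}=a_{jk}=a_{ik}\ne0. \label{path}
\end{equation}

Second, $G$ is complete. If it is not, it contains an open path $i,j,k$. For $\omega\ne0$, Eq(\ref{e2}) gives $a_{ik}=0$, contradicting Eq(\ref{path}). Let $\omega=0$, and suppose $j$ has a third neighbour $m$. We apply Eq(\ref{path}) to the open paths through $m$.
\begin{itemize}
\item If $m$ is adjacent to neither $i$ nor $k$, then $a_{jm}=a_{ij}$ and $a_{jm}=a_{kj}=-a_{ij}$.
\item If $m$ is adjacent to just one of them, say $i$, then $a_{jm}=a_{kj}=a_{ji}$, so $T=0$ on the triangle $ijm$.
\item If $m$ is adjacent to both, then $a_{im}=a_{ik}=a_{ij}$, and again $T=0$ on that triangle.
\end{itemize}
All three are impossible, so the middle of an open path has exactly two neighbours. Each of them is an end point of $G$ or again such a middle. Thus $G$ is a line, or a ring of at least four sites. At the end of a line, Eq(\ref{e3}) contradicts Eq(\ref{path}). On a ring $T$ vanishes identically, and going the long way round from $k$ to $i$ gives $a_{jk}=a_{ji}$, which also contradicts Eq(\ref{path}).

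Third, put $u_{ij}=1/v_{ij}$ and define, for each triangle,
$$\gamma_{ijk}=T_{ijk}^2u_{ij}u_{jk}u_{ki}\ne0,\qquad
\kappa_{ijk}=-(a_{ij}a_{jk}+a_{jk}a_{ki}+a_{ki}a_{ij}).$$
Multiplying $a_{ij}+a_{ki}=T_{ijk}u_{jk}$ by $a_{ij}+a_{jk}=T_{ijk}u_{ki}$ gives
\begin{equation}
\gamma_{ijk}\,v_{ij}=a_{ij}^2-\kappa_{ijk}. \label{va}
\end{equation}
Take any four sites, numbered $1$ to $4$, and let
$(\theta_1,\theta_2,\theta_3,\theta_4)=(T_{234},-T_{134},T_{124},-T_{123})$.
Define $B_{ij}=\theta_i\theta_ju_{km}$, where $k,m$ are the other two sites. The identity $(a_{12}-a_{13})+(a_{13}-a_{14})+(a_{14}-a_{12})=0$ and its three analogues say that $\sum_{j\ne i}B_{ij}=0$ for each $i$. As $B$ is symmetric, this forces $B_{12}=B_{34}$ and $B_{13}=B_{24}$. The product of these two relations is $\gamma_{234}=\gamma_{123}$. So $\gamma$ is the same for all triangles, and by Eq(\ref{va}) so is $\kappa$.

If $\kappa\ne0$, rescale $a$ to make $\kappa=1$. The numbers $(a_{ij}+1)/(a_{ij}-1)$ are finite and nonzero by Eq(\ref{va}), and their product round any triangle is $1$. They therefore equal $z_i/z_j$, so that $a_{ij}=(z_i+z_j)/z_{ij}$ and $v_{ij}\propto z_iz_j/z_{ij}^2$. The sum of $a_{ij}/v_{ij}$ round a triangle is then a nonzero multiple of $z_{ij}z_{jk}z_{ki}$, and Eq(\ref{e2}) forces $\omega=0$ with $p$ constant. This is Eq(\ref{trig}).

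If $\kappa=0$, the numbers $1/a_{ij}$ add to zero round any triangle, so $a_{ij}=1/x_{ij}$ and $v_{ij}\propto1/x_{ij}^2$. Eqs(\ref{e2}) and (\ref{e3}) become Eq(\ref{rat}) after a shift and a rescaling of the $x_i$. This completes the classification.

\medskip
$\bullet${\bf Labelled Particles:} Let $\hat n_\sigma$ count the spins of colour $\sigma$. Schur--Weyl duality gives
\begin{equation}
{\cal Z}(q;t)={\rm Tr}\;q^H\,t_1^{\hat n_1}\cdots t_n^{\hat n_n}=\sum_{\nu\vdash N}s_\nu(t)\,{\rm tr}_{U_\nu}q^H ,
\end{equation}
where $U_\nu$ is an irreducible representation of $S_N$ and $s_\nu$ is a Schur function. Knowing $\cal Z$ for all $n$ fixes the spectrum on each $U_\nu$. It thus also fixes the spectra of the graded chains, of $\cal H$, and of the hierarchy of Super-Hamiltonians in \cite{ss}.

Following the exchange operator method \cite{pf}, put $N$ labelled particles on the $N$ sites, one per site. Their state space $W$ has dimension $N!$. Let $X_\alpha$ be the coordinate of particle $\alpha$, and let $K_{\alpha\beta}$ exchange two labels. Then
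\begin{equation}
H=\sum_{\alpha<\beta}v(X_\alpha,X_\beta)(1-K_{\alpha\beta})
\end{equation}
commutes with the $K$'s. Since $W=\bigoplus U_\nu\otimes U_\nu$ under site and label permutations, $\cal Z$ is the Frobenius character of $W$ under the $K$'s, graded by $H$. Every operator on $W$ has a unique expansion $\sum_{w\in S_N}f_w(X)K_w$. In particular {\it $X_1$ and the $K$'s generate all operators on $W$}.

Eq(\ref{master}) remains valid with $P_{ij}$ for $\Pi_{ij}$ and with $e_i$ the projector onto ``particle $\alpha$ is at site $i$''. Hence
\begin{equation}
D_\alpha=p(X_\alpha)+\sum_\beta l(X_\alpha,X_\beta)K_{\alpha\beta}\quad\hbox{obeys}\quad[H,D_\alpha]=\omega D_\alpha. \label{D}
\end{equation}
The functions of $X_1$ alone form an $N$ dimensional subspace $V$. On it, $H$ acts as the one magnon matrix $M$, and $D_1$ acts as the matrix $L$ with entries $p_i$ and $l_{ij}$. The trace of $q^M$ is the coefficient of $t_1^{N-1}t_2$ in $\cal Z$. We write $\Lambda$ for the $N\times N$ matrix of ones and $\bf 1$ for the constant function, so that $H{\bf 1}=0$.

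\medskip
$\bullet${\bf Soliton Chains:} The equilibrium condition in Eq(\ref{trig}) was solved in \cite{cfv}. Distinct nonzero $z_i$ satisfy it if and only if they are the zeros of a polynomial
\begin{equation}
\tau(z)=\sum_{S\subset\{1,\dots,g\}}C_S\prod_{A\in S}z^{N_A}\prod_{A\notin S}b_A . \label{tau}
\end{equation}
Here $N_1>\dots>N_g>0$ are integers with sum $N$, and the $b_A$ are nonzero complex numbers. The coefficient $C_S\ne0$ is the Vandermonde determinant of the numbers $\pm N_A$, with the plus sign for $A\in S$. Equivalently, $\tau(e^{2x})$ is $e^{Nx}$ times the Wronskian of the functions $e^{N_Ax}+b_Ae^{-N_Ax}$.

For $g=1$ the sites form a regular polygon. This is the Haldane--Shastry chain, whose partition function on $k$ sites is \cite{bghp,motif}
\begin{equation}
{\cal Z}_k^{HS}=\sum_{\sigma_1,\dots,\sigma_k=1}^nt_{\sigma_1}\cdots t_{\sigma_k}\prod_{r:\,\sigma_r>\sigma_{r+1}}q^{\,r(k-r)/2}.
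\end{equation}
For $g>1$ every site is coupled to every other, and the couplings depend on the $b_A$. Nevertheless, {\it whenever $\tau$ has simple zeros,}
\begin{equation}
{\cal Z}={\cal Z}^{HS}_{N_1}\,{\cal Z}^{HS}_{N_2}\cdots{\cal Z}^{HS}_{N_g}. \label{prod}
\end{equation}
{\it Moreover $H$ is diagonalizable for all $n$ if and only if no two $N_A$ have the same parity.}

To see this we show that the eigenvalues are rational, and then pull the solitons apart. For a set $S$ of labels let $X_S=\prod_{\alpha\in S}X_\alpha$. We have $v(z,z')(1-z'/z)=l(z,z')$ and $l(z,z')+l(z',z)=1$, so that
\begin{equation}
X_S^{-1}HX_S=H+\sum_{\alpha\in S}D_\alpha-\sum_{\alpha<\beta\in S}K_{\alpha\beta}. \label{conj}
\end{equation}
By Eq(\ref{D}) this commutes with $H$. It follows that the operators $H_r=(X_1\cdots X_r)^{-1}H(X_1\cdots X_r)$ commute with one another. Also $H_N=H_0=H$, since $X_1\cdots X_N$ is a number. The differences
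$$Y_r=H_r-H_{r-1}=D_r-\sum_{\beta<r}K_{\beta r}$$
are the frozen form of Cherednik's operators \cite{dunkl,bghp}. The exchange $K_r=K_{r,r+1}$ satisfies $K_rY_r-Y_{r+1}K_r=1$ and commutes with $H$ and the remaining $Y$'s.

Two moves act on the finite set of joint eigenvalues $(E;y_1,\dots,y_N)$ of $H$ and the $Y_r$. The operator $K_r(Y_r-Y_{r+1})-1$ interchanges $Y_r$ and $Y_{r+1}$, and its square is $1-(Y_r-Y_{r+1})^2$. So we may swap $y_r$ and $y_{r+1}$ unless they differ by $\pm1$. Next let $\rho$ be the label permutation with $\rho X_\alpha\rho^{-1}=X_{\alpha+1}$, indices being cyclic, and put $\pi=X_1^{-1}\rho$. Then $\pi H_r\pi^{-1}=H_{r+1}$, so $\pi^{-1}$ produces the move
$$(E;y_1,\dots,y_N)\longrightarrow(E+y_1;y_2,\dots,y_N,y_1).$$

Choose all the $y$'s lying in one class modulo $\mathbb Z$. Bring them to the front by swaps, and send them to the back by the second move. This adds their sum to $E$, and it can be repeated for ever. Their sum must therefore vanish, which makes each of them rational. So $D_1=Y_1$ has rational eigenvalues.

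Now consider the sum of the generalized eigenspaces of $H$ with rational eigenvalue. It contains $\bf 1$ and is invariant under the $K$'s. It is also invariant under $X_1$, because $X_1^{-1}HX_1=H+D_1$ with $[H,D_1]=0$. Hence it is all of $W$.

For fixed $N_A$, the admissible $b$ form the complement of the discriminant in $(\mathbb C^*)^g$, which is connected. The characteristic polynomials of $H$ on $U_\nu$, of $D_1$ and of $L$ are continuous in $b$ and have rational roots. They are therefore constant, and we may compute them in a limit.

Take $b_A=R^{AN_A}$ with $R\to\infty$, and set $z=R^A\zeta$. The dominant terms in Eq(\ref{tau}) are $S=\{1,\dots,A-1\}$ and $S=\{1,\dots,A\}$. After normalization, $\tau$ tends to a power of $\zeta$ times $\zeta^{N_A}-\zeta_A$, with $\zeta_A\ne0$. So the zeros are simple, and they approach $g$ regular polygons with $N_A$ vertices and radii of order $R^A$. The couplings between different polygons tend to zero, and those within a polygon tend to the Haldane--Shastry values. This proves Eq(\ref{prod}).

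We turn to diagonalizability. The polynomial $\chi(u)=\prod_r(u-Y_r)$ commutes with the $K_r$ and with $\pi$, hence with $X_1$, so its coefficients are numbers. It annihilates $D_1$. For $m<N$ the expansion of $D_1^m$ contains $(m+1)$-cycles. Each arises from a single product of transpositions, so its coefficient is nonzero, and it is absent from lower powers. Thus $\chi$ is the minimal polynomial of $D_1$.

On a single $k$-gon, $L$ has the eigenvectors $z^r$, $0\le r<k$, with eigenvalues $(k-1)/2-r$. These $k$ numbers exhaust the roots of $\chi$ for that polygon. In our limit, $l_{ij}$ tends to $0$ when $j$ is on a smaller polygon than $i$, and to $1$ when it is on a larger one. So $D_1$ and $L$ become block triangular according to the polygon occupied by particle 1. The set of eigenvalues of either operator is consequently
\begin{equation}
\bigcup_{A=1}^g\Big\{\frac{N_A-1}2,\ \frac{N_A-3}2,\ \dots,\ -\frac{N_A-1}2\Big\}. \label{strings}
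\end{equation}
Hence $D_1$ is diagonalizable exactly when this set has $N$ elements, that is, when no two $N_A$ have the same parity. Finally, the nilpotent parts in Eq(\ref{conj}) obey $X_1^{-1}H^{\rm nil}X_1=H^{\rm nil}+D_1^{\rm nil}$. If $H^{\rm nil}=0$ then $D_1^{\rm nil}=0$. If $D_1^{\rm nil}=0$ then $H^{\rm nil}$ commutes with $X_1$ and the $K$'s, so it vanishes. This proves the criterion.

\medskip
$\bullet${\bf Hermite Wronskian Chains:} Consider Eq(\ref{rat}) with $\omega=\pm1$. For a partition $\lambda$ of $N$ with $\ell$ parts, let ${\rm Wr}_\lambda$ be the Wronskian of the Hermite polynomials of degrees $\lambda_i+\ell-i$. The equilibria are the zero sets of those ${\rm Wr}_\lambda$ whose zeros are simple \cite{obl}. The eigenvalues of $M$ are the contents $j-i$ of the boxes $(i,j)$ of $\lambda$, and these determine $\lambda$ (\cite{fv}, Theorem 1). We show that {\it $H$ is diagonalizable, has integer spectrum, and has the partition function}
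\begin{equation}
{\cal Z}_\lambda(q;t)=\frac{s_\lambda(t_\sigma q^j:\ 1\le\sigma\le n,\ j\ge0)}{s_\lambda(1,q,q^2,\dots)}. \label{Zl}
\end{equation}
This is the modified Macdonald polynomial $\tilde H_\lambda(t;q,q^{-1})$, and its coefficient of $t_1^{N-1}t_2$ is $\sum_{(i,j)\in\lambda}q^{j-i}$ \cite{mac}. For $\lambda=(N)$ it reduces to the partition function of the Polychronakos--Frahm chain \cite{pf}.

We need a theorem of Gordon (\cite{gordon}, Proposition 4.3 and Theorem 6.4). Consider the algebra generated by $S_N$ and two families $\xi_\alpha$, $\eta_\alpha$, each commutative and permuted by $S_N$, with
\begin{equation}
[\eta_\alpha,\xi_\beta]=K_{\alpha\beta}\quad(\alpha\ne\beta),\qquad[\eta_\alpha,\xi_\alpha]=-\sum_\beta K_{\alpha\beta}. \label{cher}
\end{equation}
Give $\xi$ degree $1$ and $\eta$ degree $-1$. The theorem says that the finite dimensional simple graded modules are labelled, up to a shift of degree, by the partitions of $N$. Each has dimension $N!$, and its graded Frobenius character is ${\cal Z}_\lambda$ when the invariant vector is placed in degree zero.

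The Dunkl operators $\Delta_\alpha=\sum_\beta(X_\alpha-X_\beta)^{-1}K_{\alpha\beta}$ commute \cite{dunkl}, and $(\xi,\eta)=(X,\Delta)$ satisfies Eq(\ref{cher}). So does
$$\xi_\alpha=\Delta_\alpha+X_\alpha,\qquad\eta_\alpha=\tfrac12(\Delta_\alpha-X_\alpha).$$
By Eq(\ref{D}), $[H,\xi_\alpha]=\xi_\alpha$ and $[H,\eta_\alpha]=-\eta_\alpha$. These operators and the $K$'s generate all operators on $W$. Hence ${\rm ad}\,H$ is diagonalizable with integer eigenvalues, and since $H{\bf 1}=0$ the same is true of $H$. Thus $H$ makes $W$ a simple graded module, and ${\cal Z}={\cal Z}_{\lambda'}$ for some partition $\lambda'$. The one magnon spectrum shows that $\lambda'$ and $\lambda$ have the same contents, so they are equal. This proves Eq(\ref{Zl}).

As an example, $\lambda=(2,2)$ places four spins on the square $4x^4+3=0$, and
$${\cal Z}=s_4+(q+1+q^{-1})(s_{31}+s_{211})+(q^2+q^{-2})s_{22}+s_{1111}.$$

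\medskip
$\bullet${\bf Adler--Moser Chains:} For $\omega=0$, the equilibria of Eq(\ref{rat}) are the zero sets of the Adler--Moser polynomials with simple zeros, and $N=m(m+1)/2$ \cite{amm}. Let $\delta=(m,m-1,\dots,1)$. We show that {\it $H$ is nilpotent. If $f_\nu(q)$ is the coefficient of $s_\nu$ in ${\cal Z}_\delta$, the number of Jordan blocks of size $d$ on $U_\nu$ is}
\begin{equation}
[q^{d-1}]f_\nu-[q^{d+1}]f_\nu , \label{jordan}
\end{equation}
where $[q^j]$ extracts a coefficient.

Direct calculation gives $[H,X_\alpha]=\Delta_\alpha$, and Eq(\ref{D}) gives $[H,\Delta_\alpha]=0$. So ${\rm ad}\,H$ is nilpotent on a set of generators, hence on all operators. Then $H$ has a single eigenvalue, which is $0$. The commutant of the $K$'s is a sum of matrix algebras. By the Jacobson--Morozov theorem it contains an $sl_2$ triple with raising operator $H$ and weight operator $h$, where $[h,H]=2H$.

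Decompose the operators on $W$ under this $sl_2$. Because $({\rm ad}\,H)^2X_\alpha=0$, the operator $X_\alpha$ has only weights $\ge-1$, and its weight $-1$ part $\bar X_\alpha$ is the lower member of a doublet. Likewise $\Delta_\alpha$ has only weights $\ge1$, and its weight $1$ part is $\bar\Delta_\alpha=[H,\bar X_\alpha]$. Take the lowest weight part of each commutation relation among the $X$'s and $\Delta$'s. As the $K$'s have weight zero, we find that $(\xi,\eta)=(\bar\Delta,-\bar X)$ satisfies the relations of Gordon's algebra.

So $W$, graded by $h$, is a module of dimension $N!$, and it must be simple. The vector $\bf 1$ spans the invariants and is therefore an $sl_2$ singlet. Hence the character of $W$ graded by $h$ is ${\cal Z}_\lambda$ for some $\lambda$.

It remains to identify $\lambda$. On $V$ we have $[\bar\Delta_1,\bar X_1]=1-\Lambda$, and the image of $\Lambda$ is spanned by $\bf 1$. Let $V_j$ be the span of the words of length at most $j$ in $\bar X_1,\bar\Delta_1$ applied to $\bf 1$. On $V/\bigcup_jV_j$ the commutator is the identity, and taking the trace shows that this quotient is zero. Reordering a word of length $j$ changes it by an element of $V_{j-2}$. So $V_j/V_{j-1}$ is a quotient of the irreducible $sl_2$ module ${\rm Sym}^j\mathbb C^2$, and once it vanishes it stays zero. Therefore
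$${\rm tr}_V\,q^h=\sum_{j=0}^{m-1}(q^j+q^{j-2}+\dots+q^{-j}),$$
with $m(m+1)/2=N$. These exponents are the contents of $\delta$, so $\lambda=\delta$. Counting $sl_2$ multiplets of dimension $d$ gives Eq(\ref{jordan}).

\medskip
$\bullet${\bf Hermitian Chains:} {\it If the $v_{ij}$ are real and a nontrivial Super Lax operator exists, then $H$ is a multiple of the Haldane--Shastry or the Polychronakos--Frahm Hamiltonian, or else $N=3$ and}
\begin{equation}
1/v_{12}+1/v_{23}+1/v_{31}=0. \label{three}
\end{equation}
To see this, recall that $T_{123}=0$ forces $a=0$. The solution of the real linear system Eq(\ref{T}) is thus unique up to a factor. We take it real, and then $\kappa$ is real.

If $\kappa=0$, the $x_{ij}$ are real up to a common factor, so all couplings have the same sign. Then $0$ is a simple eigenvalue of $M$, and the other eigenvalues have one sign. This excludes the nilpotent family. Among the Wronskians it leaves one row or one column, and both give multiples of the Polychronakos--Frahm chain.

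If $\kappa<0$, then $|z_i/z_j|=1$ and the couplings in Eq(\ref{trig}) are positive. Again $0$ is a simple eigenvalue of $M$. By Eq(\ref{prod}) its multiplicity is $g$, so $g=1$.

If $\kappa>0$, the ratios $z_i/z_j$ are real. Then $L$ is real and $L+L^T=\Lambda-1\ge-1$, so every eigenvalue of $L$ has real part at least $-1/2$. Eq(\ref{strings}) gives $N_1\le2$, and hence $N=3$.

On three sites with $\omega=0$, Eq(\ref{e3}) says that $(a_{12},a_{23},a_{31})$ is proportional to $(1/v_{12},1/v_{23},1/v_{31})$. Eq(\ref{T}) then holds exactly when the three couplings are equal or obey Eq(\ref{three}). So the exceptional family does occur.

\medskip
$\bullet${\bf Conclusions:} The discrete super Lax relation of \cite{ss} forces an inverse square law between all pairs of sites, even when no geometry is assumed. Its solutions are labelled by partitions: those with distinct parts for the soliton chains, those whose Wronskian has simple zeros for the harmonic chains, and staircases for the nilpotent chains. We have found the full spectrum in each case. For $N\ge4$ the new chains are all non-Hermitian, and the two familiar chains are the only Hermitian solutions.

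We have not determined the sizes of the Jordan blocks of a soliton chain with two lengths of equal parity. The Frahm--Inozemtsev and elliptic chains \cite{fi,chalykh} need Lax operators of a more general form, and a classification that includes them remains to be done.

\end{document}
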